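\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\hG}{\widehat{G}}
\newcommand{\sm}{\setminus}

\title{The Odd Hadwiger conjecture holds with bounded defect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Gerards and Seymour conjectured in 1993 that graphs excluding $K_t$ as an odd-minor are $(t-1)$-colorable. This was recently disproved: such graphs may need $(3/2-o(1))t$ colors. We show that the conjectured number of colors is exactly right once every vertex may share its color with a bounded number of its neighbors. That is, the vertex set of every $K_t$-odd-minor-free graph can be partitioned into $t-1$ sets, each inducing a subgraph whose maximum degree is bounded by a function of $t$. The number $t-1$ is optimal for every $t$, and the best previous bound was $2t-2$. The theorem extends the defective version of Hadwiger's conjecture, proved by Edwards, Kang, Kim, Oum, and Seymour, from minors to odd-minors. The proof studies a minimum odd cycle transversal of a minimal counterexample and does not use the graph minor structure theorem.
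\end{abstract}

\section{Introduction}\label{sec:intro}

A graph contains $K_t$ as an \emph{odd-minor} if it has $t$ disjoint trees, each properly colored black and white, every two of which are joined by a monochromatic edge. Excluding an odd-minor is much weaker than excluding a minor: complete bipartite graphs do not even contain $K_3$ as an odd-minor. Nevertheless, Gerards and Seymour (see \cite[Section 6.5]{JT}) conjectured that the bound of $t-1$ colors proposed by Hadwiger for $K_t$-minor-free graphs is valid for all $K_t$-odd-minor-free graphs. This \emph{Odd Hadwiger conjecture} has motivated much of the structural and algorithmic work on odd-minors, including \cite{GGRSV,DHK,JMST}. Catlin \cite{Catlin} proved it for $t=4$. In 2025, K\"uhn, Sauermann, Steiner, and Wigderson \cite{KSSW} refuted it by constructing $K_t$-odd-minor-free graphs with chromatic number $(3/2-o(1))t$.

These counterexamples have independence number two, so their size is bounded in terms of $t$. They leave open whether the conjecture also fails in a way that cannot be repaired by ignoring a few edges at each vertex. A coloring has \emph{defect $d$} if every vertex has at most $d$ neighbors of its own color. The \emph{defective chromatic number} of a graph class is the least $q$ such that, for some $d$, all its graphs are $q$-colorable with defect $d$. For minors this number is known exactly.

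\begin{proposition}[Edwards, Kang, Kim, Oum, and Seymour \cite{EKKOS}]\label{prop:ekkos}
For every $t\ge2$, the class of $K_t$-minor-free graphs has defective chromatic number $t-1$.
\end{proposition}

The proof of Proposition~\ref{prop:ekkos} rests on the sparsity of minor-free graphs, which is lost for odd-minors. A sequence of papers (see Table~\ref{tab}) brought the upper bound for $K_t$-odd-minor-free graphs down to $2t-2$.

\subparagraph{Our results.}
We close the gap.

\begin{theorem}\label{thm:main}
For every $t\ge2$ there is an integer $d$ such that every $K_t$-odd-minor-free graph is $(t-1)$-colorable with defect $d$.
\end{theorem}

\begin{itemize}
\item Together with the lower bound in Proposition~\ref{prop:ekkos}, this shows that the defective chromatic number of $K_t$-odd-minor-free graphs is exactly $t-1$.
\item Equivalently, every counterexample to the Odd Hadwiger conjecture becomes $(t-1)$-colorable after deleting the edges of a subgraph of bounded maximum degree. In particular $O_t(n)$ edge deletions suffice, although an $n$-vertex counterexample may have $\Omega(n^2)$ edges.
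\item We prove a stronger statement, in which up to $t-2$ vertices are precolored (Theorem~\ref{thm:ext}).
\end{itemize}

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|l|}
\hline
Reference & Colors & Monochromatic components have\\
\hline
Kawarabayashi \cite{Kaw} & $496t$ & bounded size\\
Kang and Oum \cite{KO} & $10t-13$ & bounded size\\
Liu and Wood \cite{LW} & $8t-12$ & bounded size\\
Kang and Oum \cite{KO} & $6t-9$ & bounded degree\\
Steiner \cite{Steiner} & $2t-2$ & bounded size\\
Theorem~\ref{thm:main} & $t-1$ (optimal) & bounded degree\\
\hline
\end{tabular}
\caption{Improper colorings of $K_t$-odd-minor-free graphs.}\label{tab}
\end{table}

\subparagraph{Related results.}
Jaffke, Morelle, Sau, and Thilikos \cite{JMST} studied \emph{bipartite treewidth}, a parameter extracted from the structure theorem for odd-minor-free graphs \cite{DHK}. They showed that graphs of bipartite treewidth at most $k$ are $(k+2)$-colorable, by spending two colors on the bipartite part of each bag and $k$ colors on the rest. That division of the colors is the starting point of our proof.

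For minors, van den Heuvel and Wood \cite{vdHW} lowered the defect in Proposition~\ref{prop:ekkos} to $t-2$. Dujmovi\'c, Esperet, Morin, and Wood \cite{DEMW} obtained monochromatic components of bounded size with $t-1$ colors. Ossona de Mendez, Oum, and Wood \cite{OOW} showed that, in sparse graphs, the defective chromatic number is bounded in terms of complete bipartite subgraphs, and Liu \cite{Liu} determined it for every minor-closed class. As for proper colorings, a counterexample to Hadwiger's conjecture itself has been announced \cite{OpenAI}. On the other hand, the linear bound of Norin and Steiner \cite{NS}, combined with \cite{Steiner22}, shows that $K_t$-odd-minor-free graphs are $O(t)$-colorable.

\subparagraph{Organization of the paper.}
Section~\ref{sec:overview} outlines the proof, and Section~\ref{sec:def} contains the definitions and the results that we quote. Section~\ref{sec:min} establishes the basic properties of a minimal counterexample. Section~\ref{sec:oct} studies its minimum odd cycle transversals, and Section~\ref{sec:col} colors it. Open problems are listed in Section~\ref{sec:further}.

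\section{Overview of our techniques}\label{sec:overview}

Let $q=t-1$ be the number of colors.

\subparagraph{The basic plan.}
Let $X$ be a minimum odd cycle transversal. Its complement needs two colors. If $X$ induced a sparse graph without a large $K_{q-2,n}$, then the other $q-2$ colors would suffice for $X$ by \cite{OOW}. This fails in general, since small gadgets can force any vertex into $X$. We show that it nearly holds in a minimal counterexample to a precoloring statement, where such gadgets are reducible. Precoloring inductions of this kind go back to \cite{KM,KO}.

Suppose that many vertices of $X$ are adjacent to the same set $W$ of $q-2$ vertices. As in iterative compression \cite{RSV}, the minimality of $X$ forces many disjoint paths or cycles of prescribed parity. From them we build many \emph{switches}: trees to which each vertex of $W$ can be attached with either parity. An odd cycle routed through three switches then completes $W$ to an odd $K_{q+1}$. There is one obstruction, namely that the switches are strung along a single thin necklace. In that case almost the whole necklace can be colored by induction, at the price of one monochromatic edge at a vertex of $W$.

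\subparagraph{The precolored vertices.}
Up to $q-1$ vertices are precolored, so two unused colors need not exist. We give the unused color $0$ to a set $O$ that has only boundedly many vertices near any given vertex. It consists of a few shortest paths, in the spirit of \cite{vdHW}, a few minimum cuts, and a few more vertices. After deleting $O$, one side of the bipartite part can be given a single color in each component. The other side is colored greedily together with $X$. Its vertices may have many neighbors in $X$, but we show that the greedy rule confines these neighbors to a small palette.

\section{Definitions}\label{sec:def}

\subsection{Basic definitions}

\subparagraph{Graphs.}
Graphs are finite and simple. For a vertex set $E$, we write $N(E)$ for the set of vertices outside $E$ with a neighbor in $E$, and $N[E]=E\cup N(E)$. A vertex set is \emph{connected} or \emph{bipartite} if it induces such a graph. We often identify a subgraph with its vertex set. An \emph{odd cycle transversal} is a set whose deletion leaves a bipartite graph. A set is \emph{rainbow} in a coloring if its vertices have distinct colors.

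\subparagraph{Blocks.}
Let $S$ be a block of a connected graph $H$. The \emph{limb} of $S$ at $x\in S$ is the component containing $x$ of the graph obtained from $H$ by deleting the edges of $S$. The limbs partition $V(H)$. We use two standard facts throughout. A path with both ends in $S$ lies in $S$, so a connected subgraph that meets $S$ does so in a connected subgraph. If $S$ is not bipartite, then every vertex of $S$ lies on an odd cycle, and any two are joined by paths of both parities.

\subparagraph{Orderings.}
We need the following result on arrangeability.

\begin{proposition}[R\"odl and Thomas \cite{RT}]\label{prop:rt}
For every $m$ there is a $p$ such that every graph with no subdivision of $K_m$ has a linear order $\prec$ with the following property. For every vertex $w$, the set
\[
P(w)=\{y\preceq w : y\text{ is adjacent to some neighbor $x$ of $w$ with }w\prec x\}
\]
has at most $p$ elements. In particular, every vertex has at most $p$ earlier neighbors.
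\end{proposition}

\subsection{Signed graphs and odd-minors}

\subparagraph{Signed graphs.}
A \emph{signed graph} is a loopless multigraph in which every edge has a parity in $\mathbb Z_2$. The parity of a path or cycle is the sum of the parities of its edges, and two parallel edges form a cycle. A signed graph is \emph{bipartite} if it has no odd cycle. A graph is viewed as a signed graph all of whose edges are odd. The facts about blocks remain true for signed graphs.

Given values $\sigma(v)\in\mathbb Z_2$ on the vertices, an edge $uv$ is \emph{frustrated} if its parity differs from $\sigma(u)+\sigma(v)$. A \emph{signing} of a tree is a choice of $\sigma$ that frustrates none of its edges. Every tree has two signings. To \emph{contract} a tree with signing $\sigma$, replace it by one vertex and add $\sigma(u)$ to the parity of each edge that leaves the tree at $u$. We contract it \emph{onto} its vertex $x$ if $\sigma(x)=0$. A \emph{minor} of a signed graph is obtained from a subgraph by contracting disjoint trees. This relation is transitive.

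\subparagraph{Odd expansions.}
An \emph{odd $K_t$-expansion} consists of $t$ disjoint trees with signings, every two joined by a frustrated edge. A graph has one exactly when it contains $K_t$ as an odd-minor. If a minor of a signed graph has one, then so does the signed graph.

A vertex set $Y$ is \emph{doubly linked} in a signed graph if there are disjoint trees, one through each vertex of $Y$, every two of which are joined both by a frustrated and by an unfrustrated edge. This does not depend on the signings, and contracting the trees gives edges of both parities between any two vertices of $Y$. For instance, $Y$ is doubly linked if every two of its vertices are joined by an odd and an even path, where the interiors of all these paths are disjoint from each other and from $Y$.

\begin{observation}\label{obs:double}
If $Y$ is doubly linked outside a connected set $E$ with $Y\subseteq N(E)$, then there is an odd $K_{|Y|+1}$-expansion.
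\end{observation}

\begin{proof}
Sign a spanning tree of $E$. Then sign the tree through each $y\in Y$ so that an edge from $y$ to $E$ is frustrated.
\end{proof}

For a vertex set $Y$, a \emph{$Y$-path} joins two distinct vertices of $Y$ and has no internal vertex in $Y$. Every odd path between two vertices of $Y$ contains an odd $Y$-path. The signed form of the next result follows from the usual one by subdividing the even edges.

\begin{proposition}[Gallai \cite{Gallai}; Geelen, Gerards, Reed, Seymour, and Vetta \cite{GGRSV}]\label{prop:paths}
Let $Y$ be a vertex set of a signed graph and let $n\ge1$. Either there are $n$ disjoint $Y$-paths, or some set of at most $2n$ vertices meets all $Y$-paths. The same holds for odd $Y$-paths.
\end{proposition}

\begin{proposition}[Kang and Oum {\cite[Lemmas 4.1 and 4.4]{KO}}]\label{prop:ko}
If a $K_t$-odd-minor-free graph $H$ contains a bipartite subdivision of $K_{3t-2}$, then there is a set $Z$ of at most $2t-4$ vertices such that a bipartite block of $H\sm Z$ contains at least $t+2$ of the branch vertices.
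\end{proposition}

The following elementary lemma produces rooted odd triangles.

\begin{lemma}\label{lem:triangle}
Let $S$ be a block of a signed graph, let $C$ be an odd cycle of $S$, and let $T_1,T_2,T_3$ be disjoint trees in $S\sm C$. Suppose that, for each $i$, the cycle $C$ and the other two trees lie in one component of $S\sm T_i$. Then $S$ has an odd $K_3$-expansion whose trees contain $T_1,T_2,T_3$, respectively.
\end{lemma}

\begin{proof}
Contract each $T_i$ to a \emph{root} $t_i$. No single vertex separates a root from the rest of $C$: for the other roots this is the hypothesis, and for the remaining vertices it holds because $S$ is a block. Hence $C$ and the roots lie in one block $S'$. It suffices to find three disjoint paths from the roots to some odd cycle of $S'$. Indeed, deleting three edges of that cycle then leaves three suitable trees. They can be signed so that two of the three edges are frustrated, and the third is then frustrated because the cycle is odd.

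Suppose that there are no such paths. By Menger's theorem, $S'$ has a separation $(Y,Y')$ of order at most two with the roots in $Y$ and $C$ in $Y'$. Choose it with $Y$ minimal. As $S'$ is a block, $Y\cap Y'$ consists of two vertices $u,v$, and two disjoint paths from them to $C$ show that $S'[Y']$ has $u$--$v$ paths of both parities. Some root lies in $Y\sm Y'$, and $S'[Y]$ has a $u$--$v$ path $P$ through it. Thus $P$ extends through $Y'$ to an odd cycle. So $S'[Y]$ does not have three disjoint paths from the roots to $P$, and it has a separation $(Y_1,Y_2)$ of order at most two with the roots in $Y_1$ and $P$ in $Y_2$. Since $P$ has at least three vertices, $Y_1\ne Y$. Then $(Y_1,Y_2\cup Y')$ contradicts the choice of $Y$.
\end{proof}

\subsection{Boundaried graphs}

Theorem~\ref{thm:main} is immediate for $t\le3$. From now on we fix $q=t-1\ge3$ and use the colors $0,\dots,q-1$.

A \emph{boundaried graph} is a pair $(G,R)$, where $G$ is a graph, $R\subseteq V(G)$, and $|R|\le q-1$. Its \emph{completion} $\hG$ is the signed graph obtained from $G$ as follows: whenever $G$ has an $R$-path of parity $\pi$ between $a$ and $b$, add an edge $ab$ of parity $\pi$. We call $(G,R)$ \emph{admissible} if $\hG$ has no odd $K_{q+1}$-expansion. Deleting vertices preserves admissibility.

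\begin{theorem}\label{thm:ext}
There is an integer $d=d(q)$ such that, for every admissible $(G,R)$, every $q$-coloring of $R$ extends to a $q$-coloring of $G$ in which $G\sm R$ has defect $d$ and no edge between $R$ and $V(G)\sm R$ is monochromatic.
\end{theorem}

Theorem~\ref{thm:main} is the case $R=\emptyset$.

\section{A minimal counterexample}\label{sec:min}

Let $d\ge1$. Let $(G,R)$, with a coloring $\varphi$ of $R$, be a counterexample to the conclusion of Theorem~\ref{thm:ext} for this $d$. Put $U=V(G)\sm R$. We choose the counterexample with $|U|$ minimum, and then with $|R|$ minimum. We will reach a contradiction when $d$ is large.

A quantity is \emph{bounded} if it is at most a function of $q$ alone. In particular, no bound below depends on $d$. We say that \emph{many} objects of one kind \emph{yield many} of another if, for every $n$, some number of the former that depends only on $n$ and $q$ guarantees $n$ of the latter.

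\subsection{The boundary}

\begin{lemma}\label{lem:boundary}
The set $U$ is connected, $N(U)=R$, and $R$ is rainbow. Any two vertices of $R$ are joined in $\hG$ by edges of both parities.
\end{lemma}

\begin{proof}
Components of $G[U]$ can be colored separately, and vertices of $R\sm N(U)$ can be deleted. This gives the first two statements.

Suppose that some $r\in R$ lies on no odd cycle of $G[U\cup\{r\}]$. Since $U$ is connected, all edges of this graph at $r$ lie in one block $S$, and $S$ is bipartite. At least two colors do not appear on $R\sm\{r\}$. Color $S\sm\{r\}$ properly with two of them, so that the neighbors of $r$ avoid $\varphi(r)$. Each component $E$ of $G[U\sm S]$ has one neighbor $x$ in $S$, and $x\ne r$. Thus $N(E)\subseteq R'=(R\sm\{r\})\cup\{x\}$. Fix an $x$--$r$ path $P$ in $S$. Every path through $E$ from $x$ to some $a\in R\sm\{r\}$ extends along $P$ to an $R$-path, which gives an edge $ra$ of $\hG$. Hence contracting $P$ onto $x$ shows that the completion of $(G[E\cup R'],R')$ is a minor of $\hG$. By minimality the coloring extends to every such $E$, a contradiction.

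So every $r\in R$ lies on an odd cycle of $G[U\cup\{r\}]$. Any other vertex of $R$ has a path through $U$ to this cycle that avoids $r$, and hence $R$-paths of both parities to $r$. Finally, suppose that two vertices of $R$ have the same color, and identify them. The new completion is a minor of $\hG$, obtained by contracting an even edge. This contradicts the minimality of $|R|$.
\end{proof}

We may assume that the color $0$ does not appear on $R$.

\begin{lemma}\label{lem:reduce}
Let $E\subsetneq U$ be non-empty and connected.
\begin{itemize}
\item[(a)] If $|N(E)|\le q-1$, then $(G[N[E]],N(E))$ is not admissible.
\item[(b)] $N(E)$ is not doubly linked in $\hG\sm E$.
\end{itemize}
\end{lemma}

\begin{proof}
If (a) fails, then by minimality we can color $G\sm E$ and extend the coloring to $E$. If (b) fails, then $|N(E)|\le q-1$ by Observation~\ref{obs:double}. The completion of $(G[N[E]],N(E))$ is then a minor of $\hG$, contradicting (a).
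\end{proof}

\subsection{Odd cycles behind small separators}

\begin{lemma}\label{lem:components}
Let $R\subseteq Z\subseteq V(G)$. The number of non-bipartite components of $G\sm Z$ is at most a function of $q$ and $|Z|$.
\end{lemma}

\begin{proof}
Here ``many'' is relative to $q$ and $|Z|$. Call a component \emph{thin} if it has a non-empty subset with at most $q-1$ neighbors in $G$.

Suppose that many components are thin. In each of them, say $K$, choose a non-empty connected $E\subseteq K$ with $|N(E)|$ minimum. By this choice and Menger's theorem, $G[N[K]]\sm E$ has $|N(E)|$ disjoint paths from $N(E)$ to $Z$. Extend every path through $E$ between two vertices of $N(E)$ along these paths, and record its ends in $Z$ and its parity. Many components have the same record. Fix one of them, with its set $E$, and realize each item of the record by a path in a different one of the others. Contracting the paths from $N(E)$ to $Z$ shows that the completion of $(G[N[E]],N(E))$ is a minor of $G$. This contradicts Lemma~\ref{lem:reduce}(a).

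Now suppose that many components are non-bipartite and not thin. We may assume that they all join the same pairs of vertices of $Z$ by paths of the same parities. Let $K$ be one of them, and let $S$ be a non-bipartite block of $K$. Call $z\in N(K)$ \emph{private} to $x\in S$ if all neighbors of $z$ in $K$ lie in the limb at $x$, and \emph{shared} if it is private to no vertex. Two vertices of $N(K)$ that are not private to the same $x$ have neighbors in different limbs, so they are joined through $K$ by paths of both parities.

Let $Y$ consist of all shared vertices, together with one vertex private to $x$ for each $x\in S$ that has one. If $|Y|\ge q$, then the other components show that $Y$ is doubly linked outside $K$, and Observation~\ref{obs:double} gives an odd $K_{q+1}$-expansion. So $|Y|<q$. Then every $x\in S$ has a private vertex, since otherwise the union of the limbs without one has at most $|Y|$ neighbors. Therefore each limb has at most $|Y|-1$ neighbors besides its private vertices. As $K$ is not thin, each $x\in S$ has at least $q-|Y|$ private vertices outside $Y$.

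Take distinct $x,x'\in S$. Form $q-|Y|$ disjoint pairs outside $Y$, each with one vertex private to $x$ and one private to $x'$, and join each pair by a path through its own component other than $K$. These paths and the vertices of $Y$ are $q$ disjoint trees. Any two of them contain vertices that are not private to the same vertex of $S$, so further components join them with both parities. Observation~\ref{obs:double} again gives an odd $K_{q+1}$-expansion.
\end{proof}

\begin{lemma}\label{lem:pendant}
Let $R\subseteq Z\subseteq V(G)$. Let $K_1,\dots,K_n$ be disjoint connected non-bipartite sets in $G\sm Z$, with vertices $x_i\in K_i$ such that $N(K_i\sm\{x_i\})\subseteq Z\cup\{x_i\}$. Then $n$ is at most a function of $q$ and $|Z|$.
\end{lemma}

\begin{proof}
Suppose that $n$ is large. Take a non-bipartite block of $G[K_i]$, and let $x$ be its vertex whose limb contains $x_i$. Delete that limb from $K_i$, except for $x$, and rename $x$ as $x_i$. Now $E_i=K_i\sm\{x_i\}$ is connected, and every vertex of $N(E_i)\cap Z$ has paths of both parities to $x_i$ through $E_i$. We may assume that $Z'=N(E_i)\cap Z$ does not depend on $i$.

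Apply Proposition~\ref{prop:paths} to $\{x_1,\dots,x_n\}$ in $G\sm Z$. A small set meeting all the paths, added to $Z$, would leave many non-bipartite components, contradicting Lemma~\ref{lem:components}. So there are many disjoint sets $F=K_i\cup P\cup K_j$, where $P$ is an $x_i$--$x_j$ path. By Lemma~\ref{lem:components} again, we may assume that they lie in one component of $G\sm Z$. Each $F$ joins any two vertices of $Z'$ with both parities. For every $z\in Z'$, it also contains an odd path between two neighbors of $z$.

Start with one set $F$, say the one containing $K_1$. Then, $|Z'|$ times, add a nearest unused set $F$ together with a shortest path to it in $G\sm Z$. The resulting set is connected, and remains so without $E_1$. So it contains a tree through $x_1$ that avoids $E_1$ and includes, for each $z\in Z'$, an odd path between two neighbors of $z$. With the unused sets $F$, this shows that $N(E_1)=Z'\cup\{x_1\}$ is doubly linked outside $E_1$. This contradicts Lemma~\ref{lem:reduce}(b).
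\end{proof}

\begin{lemma}[Pairing]\label{lem:pair}
Let $W$ be a set of at most $q$ vertices. Consider disjoint connected non-bipartite subgraphs $J_i$ of $G[U\sm W]$ of maximum degree at most four, with vertices $x_i\in J_i$ such that $J_i\sm\{x_i\}$ is connected. Many such subgraphs yield many disjoint subgraphs $J_i\cup P\cup J_j$ of $G[U\sm W]$, where $i\ne j$ and $P$ is a path from $J_i\sm\{x_i\}$ to $J_j$ with no internal vertex in $J_i\cup J_j$.
\end{lemma}

\begin{proof}
Suppose that we want $n$ subgraphs. In $G[U\sm W]$, delete all the $x_i$ and contract each $J_i\sm\{x_i\}$ to a vertex $u_i$. If there are $n$ disjoint paths between the vertices $u_i$, we are done. Otherwise, by Proposition~\ref{prop:paths}, deleting a set $Y$ of at most $2n$ vertices leaves the remaining $u_i$ in distinct components. Let $E_i\subseteq U$ correspond to the component of $u_i$.

Choose a maximal family of pairs $(E_i,y_i)$ with distinct indices $i$ and distinct vertices $y_i\in N(E_i)\sm(R\cup W\cup\{x_i\})$. Let $Z$ consist of $R$, $W$, and the $y_i$. Every unpaired $E_i$ satisfies $N(E_i)\subseteq Z\cup\{x_i\}$. Apply Lemma~\ref{lem:pendant} to the sets $E_i\cup\{x_i\}$ with $E_i$ unpaired and $x_i\notin Z$. It shows that there must be many pairs.

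At most $2n$ of the $y_i$ belong to $Y$. Each of the others is some $x_j$ with $j\ne i$, or lies in some $J_j\sm\{x_j\}$ with $u_j\in Y$. If many are of the first kind, select $n$ disjoint index pairs $\{i,j\}$ and route $P$ through $E_i$. Otherwise many lie in the same $J_j\sm\{x_j\}$. Deleting $2n$ vertices from this graph leaves at most $8n$ components. So, by Proposition~\ref{prop:paths}, it has $n$ disjoint paths between the vertices $y_i$. Extend them at both ends through the sets $E_i$.
\end{proof}

\subsection{Trees adjacent to the whole boundary}

In this subsection $|R|=q-1$. A tree in $G[U]$ is \emph{full} if one side of its bipartition, called \emph{active}, contains a neighbor of every vertex of $R$. A tree containing a full tree is full, with the inherited sides. Since $R$ is a clique of odd edges in $\hG$, admissibility implies:
\begin{equation}\label{eq:full}
\text{every edge between two disjoint full trees has exactly one active end.}
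\end{equation}

\begin{lemma}\label{lem:full}
No vertex $y\in U$ is adjacent to $4q$ disjoint full trees in $G[U\sm\{y\}]$.
\end{lemma}

\begin{proof}
Suppose that $T_1,\dots,T_{4q}$ are such trees. Let $e_i$ be an edge from $y$ to $T_i$, and let $S_i$ be the block of $G[U]$ containing $e_i$. By \eqref{eq:full}, applied to $T_i+e_i$ and $T_j$, the active sides of all the $T_i$ lie on one side of the tree $T_0=\bigcup_i(T_i+e_i)$. Call that side active. One of the following cases occurs.

\medskip\noindent\textbf{Some block $S=S_i$ is bipartite.}
Since $T_0\cap S$ is connected, we can name the sides $S^+,S^-$ of $S$ so that $S^+$ contains the active vertices of $T_0\cap S$ and $S^-$ contains the others. Let $K_x$ be the limb at $x\in S$. Some $T_j$ avoids $K_x$: for $x=y$ take $T_i$, and for $x\ne y$ note that every $T_j$ meeting $K_x$ contains $x$. Extend $T_j$ to $x$ by a path in $S$, preceded by $e_j$ if $T_j$ avoids $S$. We obtain a full tree $F_x$ that meets $K_x$ only in its leaf $x$, such that $F_x\sm\{x\}$ is full and $x$ is active exactly when $x\in S^+$.

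Let $x\in S^+$. Contracting $F_x$ onto $x$ shows that $G[K_x\cup R]$, with all edges from $x$ to $R$ added, is admissible with boundary $R$. Color it by minimality. Then $x$ gets color $0$.

Let $x\in S^-$. Then $x$ has a non-neighbor $r\in R$, as otherwise the full trees $\{x\}$ and $F_x\sm\{x\}$ violate \eqref{eq:full}. There is an even $x$--$r$ path through $F_x$. So identifying $x$ with $r$ in $G[K_x\cup R]$ gives an admissible graph with boundary $R$. Color it by minimality, and give $x$ the color $\varphi(r)\ne0$.

No edge of $S$ is now monochromatic, so we have colored $G$ as required, a contradiction.

\medskip\noindent\textbf{Three edges, say $e_1,e_2,e_3$, lie in one non-bipartite block $S$.}
Since $S\sm\{y\}$ is connected, we may enlarge $T_1,T_2,T_3$ so that they cover it. Some edge of $S$ has two active or two inactive ends. By \eqref{eq:full}, and because $y$ can be added to any of the three trees, this edge has both ends in one tree, say $T_1$. So $G[T_1\cap S]$ contains an odd cycle $C$. There is a path from $C$ to $y$ through $T_1\cap S$. By the augmenting form of Menger's theorem, $S$ has two disjoint paths from $C$ to $S\sm T_1$, one of which ends at $y$. Say that the other ends at $z\in T_2$. Then there are $y$--$z$ paths of both parities with interior in $T_1$. Adding $e_3$ and one of these paths, without $z$, to $T_3$ gives a tree that violates \eqref{eq:full} with $T_2$.

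\medskip\noindent\textbf{There are $2q-1$ distinct non-bipartite blocks $S_i$.}
The corresponding trees lie in distinct components of $G[U\sm\{y\}]$. Each of these components joins $y$ to every vertex of $R$ by paths of both parities. So $R\cup\{y\}$ is doubly linked outside one of them, and Observation~\ref{obs:double} gives an odd $K_{q+1}$-expansion.
\end{proof}

\section{Minimum odd cycle transversals}\label{sec:oct}

Fix a minimum odd cycle transversal $X$ of $G[U]$, and let $B=U\sm X$. Throughout this section, $W$ is an arbitrary set of $q-2$ vertices of $G$.

\subsection{Switches}

A tree in $G[U\sm W]$ is \emph{switching} if every vertex of $W$ has a neighbor on each side of its bipartition. A \emph{switch} is the vertex set of a switching tree. Every connected subset of $U\sm W$ containing a switch is a switch. A switch joins any two vertices of $W$ by paths of both parities, so $q^2$ disjoint switches make $W$ doubly linked.

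\begin{observation}\label{obs:win}
There is no odd $K_3$-expansion in $\hG\sm W$ with all of the following properties: two of its trees contain switching trees; the third contains a neighbor of every vertex of $W$; and either $W\subseteq R$ or the expansion avoids $q^2$ disjoint switches.
\end{observation}

\begin{proof}
Otherwise $W$ is doubly linked outside the expansion. Sign the tree through each $w\in W$ so that an edge from $w$ to the third tree is frustrated. This gives an odd $K_{q+1}$-expansion.
\end{proof}

\begin{lemma}\label{lem:block}
Given $n\ge4q^2+8$ disjoint switches, some block $S$ of $\hG\sm W$ contains at least $n/4-1$ of them. Moreover, $S$ is not bipartite, and at most one of its vertices has a neighbor outside $S\cup W$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:reduce}(b), a component of $\hG\sm W$ that avoids $R$ contains all but fewer than $q^2$ of the switches. At most one component meets the clique $R\sm W$. So some component $K$ contains at least $n/2$ switches. Mark one vertex in each of them, and choose a block $S$ of $K$ such that no component of $K\sm S$ contains more than half of the marks.

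Let $E$ be a component of $K\sm S$, and let $x$ be its neighbor in $S$. At most one switch meets both $E$ and $K\sm E$. So the connected graph $K\sm E$ contains at least $n/4-1>q^2$ switches. Join $x$ to a nearest one and use the others for $W$. This shows that $W\cup\{x\}$ is doubly linked outside $E$. By Lemma~\ref{lem:reduce}(b), $E$ meets $R$. Hence there is at most one such $E$, and $S$ contains at least $n/4-1$ switches.

Suppose that $S$ is bipartite. Then it contains at most one vertex of $R$. If both this vertex and $E$ exist, they are adjacent. So there is an $x\in S$ such that $S\sm\{x\}$ lies in $U$ and has all its neighbors in $W\cup\{x\}$. Color the rest of $G$ by minimality. Then color $S\sm\{x\}$ properly with two colors absent from $W$, so that the neighbors of $x$ avoid the color of $x$. This is a contradiction.
\end{proof}

\begin{lemma}[No bypass]\label{lem:bypass}
A connected set of $\hG\sm W$ is adjacent to only boundedly many disjoint switches that avoid it.
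\end{lemma}

\begin{proof}
Suppose not. By Lemma~\ref{lem:block}, at least $q^2+6$ of the switches lie in a non-bipartite block $S$. The part of the connected set that lies in $S$ is connected and adjacent to all of them. So $S$ has a partition into connected sets $V_0,V_1,\dots,V_n$, with $n\ge q^2+6$, such that each $V_i$ with $i\ge1$ has an edge $e_i$ to $V_0$ and a spanning tree $T_i$ containing a switching tree. A spanning tree of $V_0$, the $T_i$, and the $e_i$ form a spanning tree of $S$. One of its fundamental cycles $C$ is odd, and $C$ meets at most two of $V_1,\dots,V_n$.

Let $I$ be the set of their indices. Let $H_I$ be the subgraph induced by $V_0\cup\bigcup_{i\in I}V_i$, and let $S_I$ be its block containing $C$. We enlarge $I$, keeping the property that $S_I$ meets $V_i$ for every $i\in I$.

Suppose that $|I|\le4$. Add to $H_I$ the trees $T_i$ and the edges $e_i$ with $i\notin I$. This gives a connected spanning subgraph of $S$ in which $S_I$ is still a block. Since $S$ has no cut vertex and $S_I$ does not span it, some edge of $S$ outside $S_I$ joins two different limbs of $S_I$. This edge is not in $H_I$, so one or two sets $V_i$ with $i\notin I\cup\{0\}$ contain an end of it. Add their indices to $I$. The edge extends to a path between two vertices of the old block that meets no other new set, so the property is kept.

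We stop with $5\le|I|\le6$. Three of the sets $V_i$ with $i\in I$ avoid $C$. For each of them $H_I\sm V_i$ is connected, and hence so is $S_I\sm V_i$. Apply Lemma~\ref{lem:triangle} to $S_I$, $C$, and the three trees $T_i\cap S_I$, and then add the rest of each $T_i$. The result contradicts Observation~\ref{obs:win}.
\end{proof}

\subsection{From saturated vertices to chains}

Let $k$ be an integer, to be fixed after Lemma~\ref{lem:chain}. A set $\Sigma\subseteq V(G)$ is \emph{rich} if $|\Sigma|=q-1$ and $\Sigma$ has at least $k$ common neighbors in $B$. A vertex $x\in X\sm W$ is \emph{$W$-saturated} if
\[
W\subseteq N(x),\qquad\text{or}\qquad W\subseteq N(x)\cup\Sigma_x\ \text{ for some rich set $\Sigma_x$ containing $x$.}
\]
In the second case we fix $\Sigma_x$, and call its common neighbors in $B\sm W$ the \emph{witnesses} of $x$. Each witness is adjacent to $x$ and to all of $W\sm N(x)$.

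In the next two lemmas we are given $n\ge q$ saturated vertices, and we assume that $k\ge5n$. This is enough to choose distinct witnesses whenever we need them. The required value of $n$ does not depend on $k$.

\begin{lemma}\label{lem:switches}
Many $W$-saturated vertices yield many disjoint switches, each containing one of these vertices, such that either
\begin{itemize}
\item[(i)] each switch consists of two vertices of $X$, at most two witnesses, and a possibly empty path of $G[B]$; or
\item[(ii)] each switch contains an odd cycle.
\end{itemize}
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_n$ be the given vertices. We may assume that $W_1=W\cap N(x_i)$ does not depend on $i$. Put $W_2=W\sm W_1$. If $W_2=\emptyset$, let $L_i=\{x_i\}$. Otherwise let $L_i$ consist of $x_i$ and one witness, chosen so that the $L_i$ are disjoint. Obtain $H$ from $G[(B\sm W)\cup\{x_1,\dots,x_n\}]$ by contracting each $L_i$ onto $x_i$. An odd $x_i$--$x_j$ path of $H$, together with $L_i$ and $L_j$, gives a switching tree. So many disjoint odd $\{x_1,\dots,x_n\}$-paths give (i). By Proposition~\ref{prop:paths}, we may therefore assume that a set $Y$, of size bounded independently of $n$, meets all such paths.

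Since $B$ is bipartite, every odd cycle of $H\sm Y$ contains some $x_i$. It contains only one, and odd cycles through different $x_i$ are disjoint, since otherwise two of these vertices are joined in $H\sm Y$ by paths of both parities. Let $I$ be the set of indices $i$ such that $x_i$ lies on an odd cycle of $H\sm Y$. From $B\cup\{x_1,\dots,x_n\}$ delete $W$, the preimage of $Y$, and the sets $L_i$ with $i\in I$. What remains is bipartite, so the minimality of $X$ gives $n\le|W|+2|Y|+2|I|$. Hence $G[U\sm W]$ has many disjoint odd cycles $C_i$ with $C_i\cap X=\{x_i\}$. We may take them chordless.

Lemma~\ref{lem:pair} gives many disjoint subgraphs $F=C_i\cup P\cup C_j$, where $P$ starts in $C_i\sm\{x_i\}$. Going around $C_i$ in the suitable direction gives an odd $x_i$--$x_j$ path in $F$. Both its ends are adjacent to all of $W_1$.

If $W_2\ne\emptyset$, choose for each $F$ two witnesses of $x_i$ outside $C_i$ and one witness of $x_j$, with all chosen vertices distinct. Add those that are not yet in $F$ as pendant vertices. Each added vertex lies in at most one other subgraph $F$, so we can keep a seventh of the enlarged subgraphs pairwise disjoint. In each of them, take a shortest path that avoids $x_i$ from $C_i\sm\{x_i\}$ to one of the three witnesses. It misses a chosen witness $v$ of $x_i$. Extend it around $C_i$ to $x_i$ and then to $v$, in the suitable direction. This gives an odd path in $G[F]$ with both ends adjacent to all of $W_2$.

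These subgraphs have maximum degree at most four. Apply Lemma~\ref{lem:pair} to them, with any non-cut vertices in the role of the $x_i$. Each resulting set contains an odd cycle. It also has a spanning tree that includes an odd path for $W_1$ from one subgraph and, if $W_2\ne\emptyset$, an odd path for $W_2$ from the other. This gives (ii).
\end{proof}

A \emph{chain} of length $m\ge4$ consists of vertices $c_0,\dots,c_m\in U\sm W$ and switches $D_1,\dots,D_m$, all pairwise disjoint and contained in one block of $\hG\sm W$, such that
\begin{itemize}
\item each $D_j$ contains an odd cycle and $N(D_j)\sm W=\{c_{j-1},c_j\}$, and
\item $N(c_j)\subseteq W\cup D_j\cup D_{j+1}$ for $0<j<m$.
\end{itemize}
Its \emph{interior} consists of all its vertices except $c_0$ and $c_m$. A \emph{closing path} is a $c_0$--$c_m$ path in $\hG\sm W$ that avoids the interior. One exists, since the block remains connected when $c_1$ is deleted.

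\begin{observation}\label{obs:close}
If a chain exists, then $W\not\subseteq R$, and there are no $q^2$ disjoint switches avoiding both the chain and some closing path.
\end{observation}

\begin{proof}
The chain and a closing path form a 2-connected signed graph, which remains connected when any $D_j$ is deleted. Apply Lemma~\ref{lem:triangle} to switching trees spanning $D_1,D_2,D_3$ and an odd cycle in $D_4$. Then use Observation~\ref{obs:win}.
\end{proof}

\begin{lemma}\label{lem:chain}
Let $\ell=q^2+2$. There is an $n_0=n_0(q)$ such that, if $k\ge5n_0$, then for any $n_0$ vertices that are $W$-saturated there is a chain of length $2\ell$ in which every $D_j$ contains one of them.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:switches} and~\ref{lem:block}, a block $S$ of $\hG\sm W$ contains a large family $\mathcal M$ of switches as in Lemma~\ref{lem:switches}, and at most one vertex of $S$ has a neighbor outside $S\cup W$.

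\medskip\noindent\textbf{Step 1: arranging the switches in a row.}
Let $\Gamma$ be the graph on $\mathcal M$ in which two switches are adjacent if some path of $S$ joins them and avoids all the others. It is connected. Every spanning tree of $\Gamma$ has boundedly many leaves, by Lemma~\ref{lem:bypass} applied to the union of the non-leaf switches and the interiors of the joining paths. It follows, as in \cite{KW}, that $\Gamma$ has bounded maximum degree and boundedly many vertices of degree other than two. Indeed, many vertices of degree at least three would give many disjoint claws, which extend to a spanning tree with many leaves. So $\Gamma$ has a long path $M_1,M_2,\dots$ of vertices of degree two.

Let $V_i$ be the union of $M_i$ and the components of $S\sm\bigcup\mathcal M$ that are adjacent to $M_i$ but not to $M_{i-1}$. Restrict to a long interval of indices, away from the ends of the path, whose sets avoid $R$ and the vertex with a neighbor outside $S\cup W$. The $V_i$ are then disjoint switches, consecutive ones are adjacent, and
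\begin{equation}\label{eq:row}
N(V_i)\subseteq W\cup V_{i-1}\cup M_{i+1},\qquad N(V_i\sm M_i)\subseteq W\cup M_i\cup M_{i+1}.
\end{equation}

\noindent\textbf{Step 2: every union $V_i\cup\dots\cup V_{i+4q}$ contains an odd cycle.}
This is clear in case (ii) of Lemma~\ref{lem:switches}. In case (i), let $P_j$ be the path of $G[B]$ in $M_j$. Suppose that the union has a proper 2-coloring, and fix one of $G[B]$ too. On each $P_j$ the two colorings agree everywhere or disagree everywhere. After possibly swapping the colors of the first, they agree on $P_j$ and $P_{j'}$ for some $j<j'$ in $\{i,i+2q,i+4q\}$. Let
\[
Y=(V_j\sm M_j)\cup V_{j+1}\cup\dots\cup V_{j'-1}.
\]
By \eqref{eq:row}, $N(Y)\subseteq W\cup M_j\cup M_{j'}$. So $B\cup Y$ becomes bipartite when we delete $W$ and the at most four witnesses in $M_j\cup M_{j'}$. This loses at most $q+2$ vertices of $B$ and gains at least $2(2q-1)>q+2$ vertices of $X$, contradicting the minimality of $X$.

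By merging consecutive sets, we may now assume that $N(V_i)\subseteq W\cup V_{i-1}\cup V_{i+1}$, and that each $V_i$ contains an odd cycle and one of the given vertices $x$ with $N(x)\subseteq W\cup V_i$.

\medskip\noindent\textbf{Step 3: finding cut vertices.}
Consider a \emph{window} $G[V_i\cup\dots\cup V_{i+3}]$. For $z\in V_{i+1}\cup V_{i+2}$, every component of the window minus $z$ meets $V_i\cup V_{i+3}$, because $S\sm\{z\}$ is connected. We claim that some such $z$ separates $V_i$ from $V_{i+3}$ in the window.

Suppose not, and contract switching trees spanning $V_i$ and $V_{i+3}$ to vertices $s$ and $s'$. The resulting signed graph $F$ is 2-connected. Let $C$ be an odd cycle in $V_{i+1}$, and let $x$ be the saturated vertex chosen in $V_{i+2}$. We choose a tree $L$ in $V_{i+2}$ that has a neighbor of every vertex of $W$, such that $s$, $s'$, and $C$ lie in one component of $F\sm L$.
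\begin{itemize}
\item If $W\subseteq N(x)$, take $L=\{x\}$.
\item Otherwise, if $\Sigma_x=W\cup\{x\}$, let $L$ be a single witness of $x$.
\item Otherwise there is a $y\in\Sigma_x\sm(W\cup\{x\})$, which is adjacent to all witnesses of $x$. We identify $y$ with its image in $F$. In the connected graph $F\sm\{x\}$, a shortest path to $y$ contains at most one witness. Take such paths from $s$, $s'$, and $C$, and let $L=\{x,v\}$ for a witness $v$ on none of them.
\end{itemize}
Apply Lemma~\ref{lem:triangle} to $F$, $C$, and the trees $\{s\},\{s'\},L$. The sets $V_j$ outside the window are switches, so the resulting expansion contradicts Observation~\ref{obs:win}. This proves the claim.

Take $2\ell+1$ consecutive disjoint windows, with separating vertices $c_0,\dots,c_{2\ell}$. Each $c_j$ splits its window into a left and a right component. Let $D_j$ be the union of the right component for $c_{j-1}$ and the left component for $c_j$. This is the desired chain.
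\end{proof}

From now on, $k=5n_0$.

\subsection{Recoloring a chain}

\begin{lemma}\label{lem:recolor}
There is a set $Q_W\subseteq U\sm W$, empty if $W\subseteq R$, with the following properties.
\begin{itemize}
\item[(a)] Fewer than $n_0$ of the $W$-saturated vertices lie outside $Q_W$.
\item[(b)] Let $w\in W$. Every $q$-coloring of $G\sm Q_W$ in which $W$ is rainbow extends to $G$ so that every vertex of $Q_W$ has at most $d$ neighbors of its own color, and no edge leaving $Q_W$ is monochromatic, except for at most one edge incident with $w$.
\end{itemize}
\end{lemma}

\begin{proof}
If there are fewer than $n_0$ saturated vertices, take $Q_W=\emptyset$. Otherwise fix a chain of length $2\ell$ from Lemma~\ref{lem:chain}. By Observation~\ref{obs:close}, $W\not\subseteq R$. The middle vertex $c=c_\ell$ splits the interior into halves $I_1\supseteq D_1$ and $I_2\supseteq D_{2\ell}$. Consider disjoint unions $Q=Q_1\cup\{c\}\cup Q_2\subseteq U\sm W$ such that, for $i=1,2$,
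\[
I_i\subseteq Q_i\quad\text{and}\quad N(Q_i)\subseteq W\cup\{c,a_i\}\ \text{ for some vertex }a_i\notin Q\cup W.
\]
The interior of the chain is one such set. Let $Q_W=Q$ be a largest one.

(a) Suppose that $n_0$ saturated vertices lie outside $Q$, and apply Lemma~\ref{lem:chain} to them. Since $2\ell\ge22$, the new chain has a subchain of length four that avoids $a_1$ and $a_2$. This subchain is connected and has a vertex outside $Q$, so it avoids $Q$. Let $I'$ be its interior. As $Q$ contains $q^2$ disjoint switches, Observation~\ref{obs:close} shows that every closing path of the subchain meets $Q$. Hence its two ends lie in different components of $\hG\sm(W\cup Q\cup I')$, one containing $a_1$ and the other containing $a_2$. One of these two components avoids the clique $R\sm W$, say the component $K$ of $a_1$. Replace $Q_1$ by $Q_1\cup K\cup I'$, and $a_1$ by the end of the subchain outside $K$. This contradicts the choice of $Q$.

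(b) Give $c$ the color of $w$. Let $G_1$ be obtained from $G[Q_1\cup W\cup\{c,a_1\}]$ by identifying $c$ with $w$. We claim that $(G_1,W\cup\{a_1\})$ is admissible.

The block containing the chain has a path from $I_1$ to $I_2$ that avoids $c$. This path leaves $Q_1$ through $a_1$ and enters $I_2$ through $c_{2\ell}$. So $\hG\sm W$ has an $a_1$--$c_{2\ell}$ path that avoids $Q_1\cup\{c\}\cup I_2$. Join it to $D_{2\ell}$, and use the $q^2$ switches $D_{\ell+2},\dots,D_{2\ell-1}$ for $W$. This makes $W\cup\{a_1\}$ doubly linked. Finally, there is an even $c$--$w$ path through $D_{\ell+1}$, whose contraction identifies $c$ with $w$. Thus the completion of $(G_1,W\cup\{a_1\})$ is a minor of $\hG$, which proves the claim.

By minimality, the coloring extends to $Q_1$ with no monochromatic edge leaving $Q_1$. The same holds for $Q_2$. Since $N(c)\subseteq W\cup I_1\cup I_2$ and $W$ is rainbow, the only possible monochromatic edge at $c$ is $cw$.
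\end{proof}

\section{The coloring}\label{sec:col}

The \emph{labels} of a vertex $x\in X$ are the set $R\cap N(x)$ and the sets $R\cap(N(x)\cup\Sigma)$, where $\Sigma$ is a rich set containing $x$. A set $O\subseteq U$ is \emph{sparse} if every vertex of $U$ has boundedly many vertices of $O$ within distance two in $G[U]$.

\subsection{Preparing the bipartite part}

\begin{lemma}\label{lem:prepare}
There are a sparse set $O$, a partition $(A,A')$ of $B\sm O$ into independent sets, and a color $\lambda_D\ne0$ for each component $D$ of $G[U\sm O]$, such that:
\begin{itemize}
\item[(a)] every label of a vertex of $X\sm O$ has size at most $q-3$;
\item[(b)] no vertex of $A\cap D$ has a neighbor in $R$ of color $\lambda_D$;
\item[(c)] for every $v\in A'\cap D$, the set $R_v$ of its neighbors in $R$ whose color is not $\lambda_D$ has size at most $q-3$.
\end{itemize}
\end{lemma}

\begin{proof}
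Put in $O$ all vertices of $X$ with a label of size at least $q-2$. Each is $W$-saturated for some $W\subseteq R$, so their number is bounded by Lemma~\ref{lem:recolor}. This gives (a).

For each $W\subseteq R$ of size $q-2$, let $B_W$ be the set of vertices of $B$ adjacent to all of $W$. Fix a bipartition $(B_0,B_1)$ of $G[B]$. For each of the following pairs of sets, add to $O$ a smallest set meeting all paths of $G[B]$ between them, including one-vertex paths:
\begin{itemize}
\item $B_W\cap B_0$ and $B_W\cap B_1$;
\item if $R=W\cup\{r\}$ has size $q-1$, also $B_W\cap B_i$ and $N(r)\cap B_i$, for $i=0,1$.
\end{itemize}
We check that each of these cuts is sparse. By Menger's theorem, its vertices lie on distinct members of a family $\mathcal P$ of disjoint paths between the two sets. These paths are switching trees in the first case and full trees in the second. By Lemmas~\ref{lem:bypass} and~\ref{lem:full}, there is a bounded $n$ such that no $y\in U$ is adjacent to $n$ disjoint trees that avoid $y$ and each contain a member of $\mathcal P$. In particular, $N[y]$ meets at most $n$ members, for every $y\in U$. Suppose that more than $n^2$ further members lie at distance two from $y$. Then we can attach $n$ of them to distinct neighbors of $y$, which is impossible.

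Suppose that $|R|\le q-2$. Let every $\lambda_D$ be a non-zero color absent from $R$. If $|R|=q-2$, then in each component of $G[B\sm O]$ the vertices of $B_R$ lie on one side, and we put that side in $A$. If $|R|<q-2$, any bipartition will do.

Now suppose that $|R|=q-1$. Let $T$ be the union of shortest paths in $G[U]$ from one fixed vertex to each of the sets $N(r)\cap U$, for $r\in R$. A shortest path has at most five vertices within distance two of any vertex, so $T$ is sparse. Add it to $O$. Let $K$ be a component of $G[U\sm T]$. We claim that there is an $r_K\in R$ that does not have neighbors on both sides of any component of $G[B\cap K]$.

Suppose not, and extend a maximal spanning forest of $G[B\cap K]$ to a spanning tree of $K$. Every $r\in R$ has neighbors on both sides of this tree. Sign it and a spanning tree of $T$ so that an edge between them is frustrated. Sign each $r\in R$ so that an edge from $r$ to $T$ is frustrated. By Lemma~\ref{lem:boundary} this is an odd $K_{q+1}$-expansion, which proves the claim.

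Put $\lambda_D=\varphi(r_K)$ for all $D\subseteq K$, and let $W=R\sm\{r_K\}$. In each component of $G[(B\cap K)\sm O]$, the neighbors of $r_K$ lie on one side. By the choice of the cuts, the vertices of $B_W$ also lie on one side, and no side contains vertices of both kinds. Assign the sides so that the vertices of $B_W$ are in $A$ and the neighbors of $r_K$ are in $A'$. Then (b) and (c) hold.
\end{proof}

\begin{lemma}\label{lem:sparse}
For some bounded $m$, the graph $G[U\sm A]$ contains no subdivision of $K_m$.
\end{lemma}

\begin{proof}
Suppose that it contains one with $m$ large. A subdivision of $K_t$ in which all paths are odd contains $K_t$ as an odd-minor. So, by Ramsey's theorem, we may assume that all paths are even. Proposition~\ref{prop:ko} gives a bounded set $Z$ and a bipartite block $S$ of $G[U\sm Z]$ containing at least two branch vertices. The branch vertices outside $Z$ and the paths of the subdivision that avoid $Z$ form a 2-connected graph. Hence they all lie in $S$.

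By Lemma~\ref{lem:pendant}, boundedly many limbs of $S$ are non-bipartite. The union $Y$ of the other limbs is bipartite and has boundedly many neighbors. Since $(X\sm Y)\cup(N(Y)\cap U)$ is an odd cycle transversal of $G[U]$, we have $|X\cap Y|\le|N(Y)|$. So $|X\cap S|$ is bounded.

Therefore some branch vertex $y$ is an end of many paths of the subdivision that lie in $A'\cup O$. As $A'$ is independent, one of the two vertices following $y$ on each such path belongs to $O$. This contradicts the sparsity of $O$.
\end{proof}

\subsection{Hard and soft edges}

Order $U\sm A$ as in Proposition~\ref{prop:rt}, with $p$ bounded. Let $wx$ be an edge of $G[U\sm A]$ with $w\prec x$ and $x\notin O$. Let $N_w(x)$ be the set of neighbors $y\preceq w$ of $x$ in this graph, and note that $N_w(x)\subseteq P(w)$. We call the edge \emph{soft} in the following two cases:
\begin{itemize}
\item $x\in X$, and there is a set $W$ of size $q-2$ with $w\in W\subseteq R\cup N_w(x)$ such that $x$ is $W$-saturated and $x\notin Q_W$;
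\item $x\in A'$, and $R_x\cup N_w(x)$ has fewer than $k$ common neighbors in $B$.
\end{itemize}
Otherwise $w$ is a \emph{hard neighbor} of $x$.

The set $R\cup P(w)$ has at most $2^{p+q}$ subsets. By Lemma~\ref{lem:recolor}(a), each accounts for fewer than $n_0$ soft edges of the first kind from $w$ to later vertices, and for fewer than $k$ of the second kind. So every vertex is incident with boundedly many soft edges.

\subsection{Proof of Theorem~\ref{thm:ext}}

We color $U$ in two phases. In the first phase some vertices are \emph{postponed}, and the others are \emph{alive}. Initially all vertices are alive. Give color $0$ to $O$, and color $\lambda_D$ to $A\cap D$ for every component $D$ of $G[U\sm O]$. The \emph{palette} of $D$ consists of the $q-1$ colors other than $\lambda_D$, in increasing order. It starts with $0$.

\subparagraph{First phase.}
Process the vertices of $(X\sm O)\cup A'$ in the order $\prec$, skipping those that have been postponed.

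Suppose that we reach $x\in X\cap D$. Let $H(x)$ be the set of its hard neighbors that are alive. There are two cases.
\begin{itemize}
\item For some label $L$ of $x$, at least $q-2$ colors appear on $L\cup H(x)$. By Lemma~\ref{lem:prepare}(a), there is a rainbow set $W$ of size $q-2$ with $L\subsetneq W\subseteq L\cup H(x)$. Let $w$ be the last vertex of $W\sm R$. The vertex $x$ is $W$-saturated and the edge $wx$ is not soft, so $x\in Q_W$. \emph{Record} the pair $(W,w)$ and postpone all vertices of $Q_W$.
\item For every label $L$ of $x$, at most $q-3$ colors appear on $L\cup H(x)$. Give $x$ the first color of the palette that does not appear on $(R\cap N(x))\cup H(x)$.
\end{itemize}

Suppose that we reach $v\in A'\cap D$, and again let $H(v)$ be the set of its alive hard neighbors. We give $v$ a color of the palette that does not appear on $R_v\cup H(v)$. We must show that there is one. This is clear if $|R_v\cup H(v)|\le q-2$, so suppose otherwise.

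Let $\rho=|R_v|\le q-3$. Let $\Phi$ consist of the $\rho$ colors on $R_v$ and the first $q-2-\rho$ other colors of the palette. Then $|\Phi|=q-2$ and $0\in\Phi$. It suffices to show that every $y\in H(v)$ has its color in $\Phi$. This holds for $y\in O$. Otherwise $y\in X\cap D$, since $A'$ is independent. The edge from $v$ to the last vertex of $H(v)$ is not soft, so $R_v\cup H(v)$ has at least $k$ common neighbors in $B$. Hence some rich set contains $R_v\cup\{y\}$, and $y$ has a label $L\supseteq R_v$. When $y$ was colored, at most $q-3$ colors appeared on $L\cup H(y)$. So at most $q-3-\rho$ colors other than those of $R_v$ were forbidden for $y$. As $y$ took the first available color, its color lies in $\Phi$.

At the end of this phase, no edge between $R$ and an alive vertex of $U$ is monochromatic. This follows from the rules above and Lemma~\ref{lem:prepare}(b). No edge between alive vertices with an end in $A$ is monochromatic either. Any other monochromatic edge between alive vertices of $U$ is soft or has its later end in $O$. Every vertex has at most $p$ earlier neighbors, boundedly many neighbors in $O$, and boundedly many soft edges. So the coloring of the alive vertices of $U$ has bounded defect, say $d_0$.

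\subparagraph{Second phase.}
Give arbitrary colors to the postponed vertices that have none. Go through the recorded pairs $(W,w)$ in the order in which they were recorded, and recolor $Q_W$ by Lemma~\ref{lem:recolor}(b). This is possible. Indeed, the vertices of $W$ were alive when the pair was recorded, so they lie in no earlier set $Q_{W'}$, and $W$ is still rainbow.

Consider a postponed vertex $u$, and the last recolored set $Q_W$ containing it. After that step, $u$ has at most $d$ neighbors of its own color, and none of them is in $R$. A later step, for a pair $(W',w')$, could create a monochromatic edge at $u$ only if $u=w'$. This is impossible, because $u$ was postponed before that pair was recorded.

Now consider a vertex $w\in U$ that stayed alive. It gains at most one monochromatic edge for each recorded pair $(W,w)$. No pair is recorded twice, since the vertex that causes it to be recorded is alive and lies in $Q_W$. Moreover $W\subseteq R\cup P(w)$. So $w$ ends with at most $d_0+2^{p+q}$ neighbors of its own color, none of them in $R$.

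The number $d_0+2^{p+q}$ depends only on $q$. If $d$ is at least this large, then we have extended $\varphi$ as required, contradicting the choice of $(G,R)$. This proves Theorem~\ref{thm:ext}, and with it Theorem~\ref{thm:main}. \qed

\section{Further research}\label{sec:further}

The main remaining question is whether $t-1$ colors also suffice with monochromatic components of bounded size, as they do for $K_t$-minor-free graphs \cite{DEMW}. Our proof does not give this, since both the sparse set $O$ and the soft edges may create long monochromatic paths. There is no list version of Theorem~\ref{thm:main}, already because of complete bipartite graphs \cite{KO}.

We have not tried to optimize the defect, and the repeated use of the pigeonhole principle makes it large. It cannot be zero for large $t$ by \cite{KSSW}. Can it be linear in $t$, as it is for minors \cite{vdHW}?

Finally, one can exclude an arbitrary graph $H$. For $H$-minor-free graphs, Liu \cite{Liu} showed that the defective chromatic number is the connected treedepth of $H$ minus one. For $H$-odd-minor-free graphs, Hickingbotham, Kang, Oum, Steiner, and Wood \cite{HKOSW} bounded it by a function of the treedepth. Theorem~\ref{thm:main} shows that the two numbers coincide when $H$ is complete. Do they coincide for every $H$?

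\begin{thebibliography}{99}
\small
\bibitem{Catlin} P. A. Catlin. Haj\'os' graph-coloring conjecture: variations and counterexamples. \emph{J. Combin. Theory Ser. B} 26 (1979).
\bibitem{DHK} E. D. Demaine, M. Hajiaghayi, K. Kawarabayashi. Decomposition, approximation, and coloring of odd-minor-free graphs. \emph{SODA} 2010.
\bibitem{DEMW} V. Dujmovi\'c, L. Esperet, P. Morin, D. R. Wood. Proof of the clustered Hadwiger conjecture. \emph{FOCS} 2023.
\bibitem{EKKOS} K. Edwards, D. Y. Kang, J. Kim, S. Oum, P. Seymour. A relative of Hadwiger's conjecture. \emph{SIAM J. Discrete Math.} 29 (2015).
\bibitem{Gallai} T. Gallai. Maximum-Minimum S\"atze und verallgemeinerte Faktoren von Graphen. \emph{Acta Math. Acad. Sci. Hungar.} 12 (1961).
\bibitem{GGRSV} J. Geelen, B. Gerards, B. Reed, P. Seymour, A. Vetta. On the odd-minor variant of Hadwiger's conjecture. \emph{J. Combin. Theory Ser. B} 99 (2009), 20--29.
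\bibitem{vdHW} J. van den Heuvel, D. R. Wood. Improper colourings inspired by Hadwiger's conjecture. \emph{J. London Math. Soc.} 98 (2018). arXiv:1704.06536.
\bibitem{HKOSW} R. Hickingbotham, D. Y. Kang, S. Oum, R. Steiner, D. R. Wood. Clustered colouring of odd-$H$-minor-free graphs. arXiv:2308.15721.
\bibitem{JMST} L. Jaffke, L. Morelle, I. Sau, D. M. Thilikos. Dynamic programming on bipartite tree decompositions. \emph{IPEC} 2023. arXiv:2309.07754.
\bibitem{JT} T. R. Jensen, B. Toft. \emph{Graph Coloring Problems}. Wiley, 1995.
\bibitem{KO} D. Y. Kang, S. Oum. Improper colouring of graphs with no odd clique minor. \emph{Combin. Probab. Comput.} 28 (2019). arXiv:1612.05372.
\bibitem{Kaw} K. Kawarabayashi. A weakening of the odd Hadwiger's conjecture. \emph{Combin. Probab. Comput.} 17 (2008).
\bibitem{KM} K. Kawarabayashi, B. Mohar. A relaxed Hadwiger's conjecture for list colorings. \emph{J. Combin. Theory Ser. B} 97 (2007).
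\bibitem{KW} D. J. Kleitman, D. B. West. Spanning trees with many leaves. \emph{SIAM J. Discrete Math.} 4 (1991).
\bibitem{KSSW} M. K\"uhn, L. Sauermann, R. Steiner, Y. Wigderson. Disproof of the odd Hadwiger conjecture. arXiv:2512.20392.
\bibitem{Liu} C.-H. Liu. Defective coloring is perfect for minors. \emph{Combinatorica} 44 (2024).
\bibitem{LW} C.-H. Liu, D. R. Wood. Clustered coloring of graphs excluding a subgraph and a minor. arXiv:1905.09495.
\bibitem{NS} S. Norin, R. Steiner. A proof of the Linear Hadwiger Conjecture. arXiv:2610.05291.
\bibitem{OpenAI} OpenAI. A counterexample to Hadwiger's conjecture. Preprint, \texttt{github.com/openai/math}, 2026.
\bibitem{OOW} P. Ossona de Mendez, S. Oum, D. R. Wood. Defective colouring of graphs excluding a subgraph or minor. \emph{Combinatorica} 39 (2019).
\bibitem{RSV} B. Reed, K. Smith, A. Vetta. Finding odd cycle transversals. \emph{Oper. Res. Lett.} 32 (2004).
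\bibitem{RT} V. R\"odl, R. Thomas. Arrangeability and clique subdivisions. In \emph{The Mathematics of Paul Erd\H{o}s II}, Springer, 1997.
\bibitem{Steiner22} R. Steiner. Asymptotic equivalence of Hadwiger's conjecture and its odd minor-variant. \emph{J. Combin. Theory Ser. B} 155 (2022).
\bibitem{Steiner} R. Steiner. Improved bound for improper colorings of graphs with no odd clique minor. arXiv:2203.02766.
\end{thebibliography}

\end{document}
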